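\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Ad}{\operatorname{Ad}}
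\newcommand{\ad}{\operatorname{ad}}
\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\begin{document}

\title{Umbilical submanifolds of pseudo-Riemannian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, locally and up to totally geodesic maps, the umbilical submanifolds of dimension at least two of all pseudo-Riemannian symmetric spaces, with no restriction on signature or codimension. In dimension at least three, those that are not totally geodesic come from a single construction, based on a pencil of quadrics. For surfaces there are three further families.
\end{abstract}

\noindent{\small 2020 Mathematics Subject Classification. Primary 53C40, 53C35. Secondary 53C50, 17B65.}

\section{Introduction}

Umbilical submanifolds are the analogues of round spheres in a general ambient space. An isometric immersion $f\colon M^n\to N$ of pseudo-Riemannian manifolds is called \emph{umbilical} when its second fundamental form is a multiple of the metric:
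$$\alpha_f=\<\,,\,\>H .$$
For $n\geq 2$ this condition is overdetermined, and a basic problem is to find its solutions when $N$ is a symmetric space.

In Riemannian symmetric spaces, Nikolayevsky \cite{ni} treated the case $n\geq3$. He showed that an umbilical submanifold is totally geodesic or lies in a totally geodesic product of space forms. Products of two space forms were studied in \cite{st,mt1,mt2,jt} and by Orjuela and Tojeiro \cite{ot}, who found flat surfaces with no counterpart in higher dimensions. For indefinite metrics the classification is known in space forms \cite{akk,sa}, and there are restrictions on the intrinsic curvature of the submanifold that go back to \cite{mc,ol}. We know of no general result beyond these. The Riemannian structure theory is not available here. Pseudo-Riemannian symmetric spaces need not be products of flat and irreducible ones, they are not classified in general (see \cite{ko}), and their totally geodesic submanifolds may be degenerate.

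We solve the problem in every signature and for every $n\geq2$. Theorem~\ref{thm:main} states that an umbilical immersion that is not totally geodesic is locally a composition $\Phi\circ f_0$, where $\Phi$ is a totally geodesic map and $f_0$ is one of the explicit models of Section~3. For $n\geq3$ there is only one kind of model. Given two quadratic forms $b,q$ on a space $V$ of dimension $n+2$ and a polynomial $P$, it is the inclusion
$$\{x\in V: b(x,x)=0,\ q(x,x)=1\}\ \subset\ \{x\in V\otimes\R[\mu]/(P):(q+\mu b)(x,x)=1\}.$$
The right-hand side is a symmetric space. Simple real roots of $P$ give the products of space forms. Non-real roots give complex spheres, and multiple roots give spaces that are not semisimple. For surfaces there are three more models, which are products of exponentials in Lie groups. They are needed only when the curve $b=q=0$ in $\C P^3$ contains a line. The flat surfaces of \cite{ot} belong to the first of these families, and the last family consists of Lorentzian surfaces only.

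As consequences, we determine all metrics that umbilical, non totally geodesic submanifolds of symmetric spaces can carry (Corollary~\ref{cor:intr}), and we prove the Lorentzian analogue of Nikolayevsky's theorem (Corollary~\ref{cor:lor}). As in \cite{ni}, totally geodesic maps are regarded as given. They correspond to curvature-preserving linear maps at one point, and we do not list them.

The proof starts from the classical fact that the tangential part of a Killing field is conformal on an umbilical submanifold. This turns the problem into one about Lie algebras given by generators and relations, and finite dimensionality takes the place of positivity. The light-cone description used in \cite{jt} is a prototype of our first model. The Lie algebra that we attach to a pencil of quadrics is known in the theory of integrable systems \cite{sk}, and presentations of closely related algebras were found in \cite{rm,ilmt}.

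\section{Preliminaries}

Throughout, $N$ is a pseudo-Riemannian locally symmetric space, $M^n$ is a connected pseudo-Riemannian manifold with $n\geq2$, and $f\colon M\to N$ is an umbilical isometric immersion. All constructions are local, and we shrink $M$ when needed.

\subsection{The fundamental equations}

We have $\tilde\nabla_XY=\nabla_XY+\<X,Y\>H$, and the tangential part of $\tilde\nabla_XH$ is $-\<H,H\>X$. The Gauss and Codazzi equations combine into
\begin{equation}\label{eq:gc}
\tilde R(X,Y)Z=R(X,Y)Z+\<Y,Z\>\tilde\nabla_XH-\<X,Z\>\tilde\nabla_YH .
\end{equation}
Since $n\geq2$, the normal part of (\ref{eq:gc}) expresses $\nabla^\perp H$ in terms of $\tilde R$ and the tangent space. So, along a geodesic of $M$, the point, a parallel tangent frame and $H$ solve an analytic system of ordinary differential equations. It follows that $f$ and the metric of $M$ are real analytic in normal coordinates.

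The next lemma is known in substance (compare \cite{mc,ol}). We include a proof that allows $H$ to be null.

\begin{lemma}\label{le:cf}
If $n\geq3$ and $f$ is not totally geodesic, then $M$ is conformally flat.
\end{lemma}

\begin{proof}
By analyticity, $H\neq0$ on a dense set. At a point of this set choose a normal vector $\zeta$ with $\<H,\zeta\>=1$. Differentiate (\ref{eq:gc}) in a tangent direction $U$, use $\tilde\nabla\tilde R=0$, and take the inner product with $\zeta$. The term $R(X,Y)Z$ contributes $\<R(X,Y)Z,U\>$. Every other term contains as a factor the inner product of two of $X,Y,Z,U$. Hence the Weyl tensor of $M$ vanishes.

For $n=3$, put $\tau=\frac12d\<H,H\>$. By (\ref{eq:gc}),
$$\<\tilde R(X,Y)Z,H\>=\<Y,Z\>\tau(X)-\<X,Z\>\tau(Y).$$
Differentiating the Gauss equation now shows that $\nabla R$ is a linear combination of permutations of $\<\,,\>\otimes\<\,,\>\otimes\tau$. So the Cotton tensor is a combination of permutations of $\<\,,\>\otimes\tau$. Being trace-free, it vanishes.
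\end{proof}

\subsection{The underlying Lie group}

A map $\Phi$ between manifolds with torsion-free connections is \emph{totally geodesic} if $\nabla d\Phi=0$. It need not be an immersion. Every Lie group $G$ carries the torsion-free connection with geodesics $t\mapsto e^{tX}g$, for which translations, inversion and homomorphisms are totally geodesic. For a map $F$ into $G$, the $\fg$-valued form $\omega=dF\,F^{-1}$ satisfies
\begin{equation}\label{eq:mc}
d\omega(X,Y)=[\omega X,\omega Y],
\end{equation}
and every solution of (\ref{eq:mc}) comes locally from a map that is unique up to right translation. The symmetric part of $\nabla\omega$ is $(\nabla dF)F^{-1}$.

From now on $G$ is the transvection group of the simply connected symmetric space locally isometric to $N$. The metric of $N$ extends to a nondegenerate invariant form on $\fg$ (see \cite{cp,ko}). After rescaling this form, the Cartan map $\iota\colon y\mapsto s_ys_o$ is locally a totally geodesic isometric embedding of $N$ into $G$. We put
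$$F=\iota\circ f,\qquad \omega=dF\,F^{-1}.$$
Then $\<\omega X,\omega Y\>=\<X,Y\>$, and the symmetric part of $\nabla\omega$ is a multiple of the metric. Thus \emph{every component of $\omega$ is dual to a conformal vector field of $M$.}

\subsection{Factorization}

Let $f_0\colon M\to\Sigma$ be a map into a manifold with a torsion-free connection. We say that $f$ is \emph{modelled on} $f_0$ if $f=\Phi\circ f_0$, where $\Phi\colon\Sigma_0\to N$ is a totally geodesic map defined on a totally geodesic submanifold $\Sigma_0\subset\Sigma$ that contains $f_0(M)$.

\begin{lemma}\label{le:fac}
If $F=\Psi\circ f_0$ with $\Psi\colon\Sigma\to G$ totally geodesic, then $f$ is locally modelled on $f_0$.
\end{lemma}

\begin{proof}
In normal coordinates $\Psi$ is linear and $\iota(N)$ is a linear subspace, so $\Sigma_0=\Psi^{-1}(\iota(N))$ is locally a submanifold. A geodesic tangent to $\Sigma_0$ is mapped to a geodesic tangent to $\iota(N)$, and hence stays in $\Sigma_0$. Take $\Phi=\iota^{-1}\circ\Psi|_{\Sigma_0}$.
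\end{proof}

\subsection{Relations in current algebras}

We use the following case of the theorem of Garland and Lepowsky \cite[Theorem 8.6]{gl}. It is their computation of $H_2(t\fs[t])$, which is the space of minimal defining relations. The first assertion is also proved in \cite{la}.

\begin{proposition}\label{pr:gl}
Let $\fs$ be a complex simple Lie algebra. Consider the homomorphism from the free Lie algebra on the vector space $\fs$ onto $t\fs[t]$ given by $a\mapsto ta$. If $\fs\not\cong\slt$, its kernel is generated as an ideal by its component of degree two. If $\fs\cong\slt$, it is generated by its component of degree three, which is an irreducible $\fs$-module of dimension five.
\end{proposition}

\section{The models}

\begin{example}\label{ex:quad}
Let $V$ be a real vector space of dimension $n+2$ with symmetric bilinear forms $b$ and $q$, where $b$ is nondegenerate. Write $q=b(Q\,\cdot,\cdot)$, and assume that
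$$M_q=\{x\in V: b(x,x)=0,\ q(x,x)=1\}$$
is not empty. The space $T_xM_q$ is the $b$-orthogonal complement of the nondegenerate plane spanned by $x$ and $Qx$. So $b$ makes $M_q$ a pseudo-Riemannian $n$-manifold.

Let $P$ be a nonconstant real polynomial and $\A=\R[\mu]/(P)$. Extend $q_\mu=q+\mu b$ to an $\A$-bilinear form on $V\otimes\A$, and set
$$\Qu_\A=\{x\in V\otimes\A: q_\mu(x,x)=1\}.$$
Then $V\otimes\A=T_x\Qu_\A\oplus\A x$. Projecting the flat derivative $D$ gives the connection $\tilde\nabla_XY=D_XY+q_\mu(X,Y)x$, whose curvature
\begin{equation}\label{eq:curv}
\tilde R(X,Y)Z=q_\mu(Y,Z)X-q_\mu(X,Z)Y
\end{equation}
is parallel. The model is the inclusion $f_0\colon M_q\to\Qu_\A$. For fields tangent to $M_q$,
$$D_XY=\nabla_XY-b(X,Y)Qx+\big(b(X,Y)b(Qx,Qx)-q(X,Y)\big)x .$$
Therefore
$$\nabla df_0=b\,H_0,\qquad H_0=\big(\mu+b(Qx,Qx)\big)x-Qx\neq0 .$$

No open piece of $M_q$ lies in a totally geodesic submanifold of positive codimension. Indeed, let $e_1,\dots,e_n$ be an orthonormal basis of $T_xM_q$. Together with $H_0$ it is an $\A$-basis of $T_x\Qu_\A$. Applying $\tilde R(\cdot,e_j)e_j$, with $j\neq i$, to $\mu^ke_i$ and then to $\mu^kH_0$, one sees by induction on $k$ that a curvature-invariant subspace containing this basis contains all $\mu^ke_i$ and all $\mu^kH_0$.

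Suppose that $\deg P\geq2$ and that $P$ is prime to $\det(Q+\mu)$. Choose a linear form $\ell$ on $\A$ with $\ell(1)=0$ and $\ell(\mu)=1$ that vanishes on no nonzero ideal. This is possible because $\A$ has finitely many ideals. Then $\ell\circ q_\mu$ makes $\Qu_\A$ a pseudo-Riemannian symmetric space, and $f_0$ is an umbilical isometric immersion.
\end{example}

For functions of one variable we write $\{u,v\}=uv'-u'v$, the bracket of the corresponding vector fields.

\begin{example}\label{ex:surf}
Let $(z,w)$ be coordinates on a surface, and let $G_0$ be a Lie group. Either $z,w$ are real and $G_0$ is real, or $w=\bar z$ and $G_0$ is complex. In the second case we regard $G_0$ as a real manifold. The surface carries the metric $\pm2\,dz\,dw/h$, where $h=p(w)+zr(w)$ is real and positive and $h(0,0)=1$. Write $h^T=e^{(\log h)T}$. There are three models.
\begin{itemize}
\item[(a)] Here $h=1$, the elements $X,Y\in\fg_0$ are arbitrary, and
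$$f_0=e^{zY}e^{wX}.$$
\item[(b)] Here $p,r$ are linearly independent polynomials of degree at most one, $[T,Y]=Y$, $[T,X]=-X$, and
$$f_0=e^{zY}h^Te^{wX}.$$
\item[(c)] Here $z,w$ are real, $p,r$ have degree at most two, and $p,r,\{p,r\}$ are linearly independent. Besides the relations in (b) we have $[T,C]=C$, $[C,X]=2T$ and $[C,Y]=0$, and
$$f_0=e^{zY-\frac12h_wC}\,h^Te^{wX}.$$
\end{itemize}
In the formulas below, read $T=C=0$ in (a) and $C=0$ in (b). We use $\Ad(e^{zY+cC})T=T-zY-cC$ and $\Ad(e^{-wX})T=T-wX$, and in (c) also $\Ad(e^{-wX})C=C+2wT-w^2X$. They give
\begin{align}
h\,\d_zf_0\,f_0^{-1}&=pY+rT-\tfrac12\{p,r\}C,\label{eq:m1}\\
h\,f_0^{-1}\d_zf_0&=\Ad(e^{-wX})\big(Y+rT-\tfrac12r'C\big),\label{eq:m2}\\
h\,f_0^{-1}\d_wf_0&=\Ad(e^{-wX})\big(hX+h_wT-\tfrac12h_{ww}C\big)\label{eq:m3}\\
&=h(z,0)X+h_w(z,0)T-\tfrac12h_{ww}C,\nonumber\\
h\,\d_wf_0\,f_0^{-1}&=\Ad(e^{zY})\,\Xi,\label{eq:m4}
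\end{align}
where $\Xi$ equals $X$, $X+h_wT$ and $X+\frac14(h_w^2-2hh_{ww})C$ in (a), (b) and (c), respectively. The first two expressions depend only on $w$, and the last two only on $z$. Since $\nabla_{\d_z}\d_z=-(h_z/h)\d_z$, and similarly for $w$, this says that $\nabla df_0$ vanishes on $(\d_z,\d_z)$ and on $(\d_w,\d_w)$. So $\nabla df_0$ is a multiple of the metric.

Let $B$ be an invariant symmetric bilinear form on $\fg_0$ with
$$B(X,X)=B(Y,Y)=B(T,T)=0,\qquad B(X,Y)=1 .$$
By (\ref{eq:m2}) and (\ref{eq:m3}), $f_0$ is isometric for the bi-invariant form $\pm\mathrm{Re}\,B$.
\end{example}

The maps (a) with $G_0=SL_m(\C)$, $X=Y^*$ and $\operatorname{tr}Y^2=0$ take values in the positive Hermitian matrices. They are particular cases of the surfaces studied in \cite{ktuy}.

\begin{remark}\label{re:need}
All the data in Example~\ref{ex:surf} occur, and none of the three families is covered by Example~\ref{ex:quad}.

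First, each $h$ has an isometric model with $B$ nondegenerate. In (a) take a two-dimensional abelian group. In (b) and (c) take $SL_2\times SL_2$ with $B=\operatorname{tr}\oplus(-\operatorname{tr})$, the standard triple $X,T,C$ embedded diagonally, and $Y$ the first component of $C$. Next, any $\fg_0$ is an isotropic subalgebra of $\fg_0\ltimes\fg_0^*$ with its canonical invariant metric. Pairing an arbitrary model with the one just described gives an umbilical isometric immersion into a pseudo-Riemannian symmetric space.

By (\ref{eq:curv}), the operator $J=\tilde R(\cdot,\tau)\tau$ of $\Qu_\A$ satisfies
\begin{equation}\label{eq:jac}
J^2=q_\mu(\tau,\tau)J ,
\end{equation}
so $\tilde R(J^2u,Ju)\tau=0$. For a surface in a Lie group that is modelled on Example~\ref{ex:quad}, this gives $[[\ad_\tau^4u,\ad_\tau^2u],\tau]=0$ for all complexified tangent vectors $\tau,u$. In (a) and (b), let $X,Y$ generate a free nilpotent algebra of step nine. In (c), let $\fg_0$ be the semidirect product of $\slt$ with the free nilpotent algebra of step nine on its adjoint module, and let $Y$ be a highest weight vector among the generators. For $\tau=\d_z$ and $u=\d_w$ at the origin, the term of highest degree is $[[\ad_Y^4X,\ad_Y^2X],Y]\neq0$.
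\end{remark}

\section{The main step}

\subsection{Recovering the pencil}

Identify $\Lambda^2V$ with $\mathfrak{so}(V,b)$ by $(u\wedge v)y=b(v,y)u-b(u,y)v$. Let $\fL=\Lambda^2V\otimes\R[\mu]$ with the $\R[\mu]$-bilinear Lie bracket
$$[A,B]=A(Q+\mu)B-B(Q+\mu)A .$$
The coefficient of $\mu$ is the bracket of the perfect algebra $\mathfrak{so}(V,b)$. So brackets of length at most $d$ in elements of $\Lambda^2V$ span all polynomials of degree less than $d$. In particular $\Lambda^2V$ generates $\fL$. We have
\begin{equation}\label{eq:br}
[x\wedge u,x\wedge v]=q_\mu(x,u)\,x\wedge v-q_\mu(x,v)\,x\wedge u-q_\mu(x,x)\,u\wedge v .
\end{equation}
Consider the form $\omega_0=2\,dx\wedge x$. It takes values in $\fL$ on $M_q$, and in $\fL/P\fL$ on $\Qu_\A$. In both cases it satisfies (\ref{eq:mc}), by (\ref{eq:br}). On $\Qu_\A$ its covariant derivative $(\tilde\nabla_u\omega_0)v=2\,v\wedge u$ is skew-symmetric.

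\begin{lemma}\label{le:pencil}
Let $x$ be an isometric immersion of $M$ into the null cone of $(V,b)$, where $\dim V=n+2$. Suppose that $\omega=\phi(2\,dx\wedge x)$ for a linear map $\phi\colon\Lambda^2V\to\fg$. Then $x(M)\subset M_q$ for some $q$, and
\begin{equation}\label{eq:rel}
[\phi(x\wedge u),\phi(x\wedge v)]=\phi([x\wedge u,x\wedge v])
\end{equation}
for all $x,u,v\in V_\C$ with $b(x,x)=b(x,u)=b(x,v)=0$. If $\phi$ extends to a homomorphism $\fL\to\fg$, then $f$ is locally modelled on Example~\ref{ex:quad}.
\end{lemma}

\begin{proof}
Define $q(y,y')$ as $4/n$ times the $b$-trace of the bilinear form
$$(u,v)\mapsto\<\phi(y\wedge u),\phi(y'\wedge v)\> .$$
At a point $x$ of $M$, compute $q(x,x)$ in a basis formed by an orthonormal basis of $T_xM$, by $x$, and by a null vector normal to $M$. Only the tangent vectors contribute, and $\omega$ is isometric, so $q(x,x)=1$.

By (\ref{eq:br}), the bracket on the right of (\ref{eq:rel}) does not involve $\mu$. Since $\omega$ and $\omega_0$ both satisfy (\ref{eq:mc}), equation (\ref{eq:rel}) holds for $x\in M$ and $u,v\in T_xM$. It is homogeneous in $x$ and does not change when multiples of $x$ are added to $u$ and $v$. So it holds on an open set of real points of the connected complex manifold of admissible triples with $x\neq0$. Hence it holds everywhere.

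Now let $\phi\colon\fL\to\fg$ be a homomorphism and $A_i$ a basis of $\Lambda^2V$. As $\fg$ is finite dimensional, $r_iA_i\in\ker\phi$ for some nonzero polynomials $r_i$. Then $\ker\phi$ contains $\R[\mu]\,r_i[A_i,A_j]$. The elements $[A_i,A_j]$ span $\fL\otimes\R(\mu)$, because this is the orthogonal algebra of the nondegenerate form $q_\mu$ over $\R(\mu)$. Thus $\ker\phi\supset P\fL$ for some nonconstant $P$. The form $\phi\circ\omega_0$ is therefore defined on $\Qu_\A$. It satisfies (\ref{eq:mc}) and has skew-symmetric derivative, so it integrates locally to a totally geodesic map $\Psi$ into $G$. After a right translation, $\Psi$ agrees with $F$ on $M$. Now apply Lemma~\ref{le:fac}.
\end{proof}

\subsection{Dimension at least three}

\begin{lemma}\label{le:high}
If $n\geq3$ and $f$ is not totally geodesic, then $f$ is locally modelled on Example~\ref{ex:quad}.
\end{lemma}

\begin{proof}
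By Lemma~\ref{le:cf}, $M$ has a local isometric immersion $x$ into the null cone of some $(V,b)$. By Liouville's theorem its conformal vector fields are induced by the elements $A\in\mathfrak{so}(V,b)$, and their dual forms are $b(Ax,dx)$. Hence $\omega=\phi(2\,dx\wedge x)$ for a linear map $\phi$, and Lemma~\ref{le:pencil} applies.

Let $\fs=\Lambda^2V_\C$, and let $\fU$ be the complex Lie algebra generated by the vector space $\fs$ with the relations (\ref{eq:rel}). It maps onto $\fL_\C$, and it suffices to show that this map is injective.

The quadratic parts $(x\wedge u)\wedge(x\wedge v)$ of the relations lie in the kernel of the commutator $\Lambda^2\fs\to\fs$. We claim that they span it. Take a complex orthonormal basis $e_i$ and put $E_{ij}=e_i\wedge e_j$. For distinct $i,j,k,l$, choose $x=e_i\pm\sqrt{-1}\,e_j$, $u=e_k$ and $v=e_l$. Modulo the quadratic parts, this gives
$$E_{ik}\wedge E_{il}\equiv E_{jk}\wedge E_{jl},\qquad E_{ik}\wedge E_{jl}\equiv-E_{jk}\wedge E_{il}.$$
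By the second congruence, $E_{ik}\wedge E_{jl}$ is alternating in its four indices. It is then symmetric under exchange of the two pairs. It is also skew under this exchange, so it is congruent to zero. By the first congruence, the quotient of $\Lambda^2\fs$ is spanned by one class for each pair $\{k,l\}$. This proves the claim.

Since $n+2\geq5$, the algebra $\fs$ is simple and not isomorphic to $\slt$. Filter $\fU$ by the length of brackets. By Proposition~\ref{pr:gl}, the associated graded algebra is a quotient of $t\fs[t]$. So the brackets of length at most $d$ span a space of dimension at most $d\dim\fs$. This space maps onto the polynomials of degree less than $d$ in $\fL_\C$, and hence maps injectively.
\end{proof}

\subsection{The equation of an umbilical surface}

Let $n=2$. If $M$ is Lorentzian, take real null coordinates $z,w$ and put $\K=\R$. If $M$ is definite, take a complex coordinate $z$ with $w=\bar z$ and put $\K=\C$. In this case we extend analytic functions to independent values of $z$ and $w$. Changing the sign of both metrics if necessary, we write the metric of $M$ as $2\,dz\,dw/h$ with $h>0$.

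The symmetric part of $\nabla\omega$ vanishes on $(\d_z,\d_z)$ and on $(\d_w,\d_w)$. This means that
\begin{equation}\label{eq:om}
\omega=\frac{\eta(w)\,dz+\xi(z)\,dw}{h}
\end{equation}
for curves $\xi,\eta$ in $\fg_\K=\fg\otimes\K$. Moreover $h=\<\xi,\eta\>$. Under changes of coordinates, $\xi\d_z$ and $\eta\d_w$ transform as vector fields. Equation (\ref{eq:mc}) becomes
\begin{equation}\label{eq:star}
[\eta(w),\xi(z)]=\{h(\cdot,w),\xi\}(z)-\{h(z,\cdot),\eta\}(w).
\end{equation}
Let $E$ and $E'$ be the finite dimensional spaces spanned by the components of $\xi$ and $\eta$, respectively, so that $h\in E\otimes E'$. Let $\fv$ be the Lie algebra generated by the vector fields $h(\cdot,w)$, and $\fu$ the one generated by the vector fields $h(z,\cdot)$.

\begin{lemma}\label{le:forms}
The space $E$ is $\fv$-invariant and $E'$ is $\fu$-invariant. In suitable coordinates centered at any given point, possibly after exchanging $z$ and $w$, one of the following holds:
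\begin{itemize}
\item[(1)] $\fv=E$ and $\fu=E'$ are the spaces of polynomials of degree at most two;
\item[(2)] $h$ is as in (a), (b) or (c) of Example~\ref{ex:surf}.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $w$. As functions of $z$, the components of the left-hand side of (\ref{eq:star}) and of its last term lie in $E$. Hence $\{h(\cdot,w),E\}\subset E$. Since $h(\cdot,w)\in E$, it follows that $\fv\subset E$. So $\fv$ is finite dimensional, and it is transitive because $h\neq0$. By Lie's classification of such algebras (see \cite[Chapter 2]{olv}), in a suitable coordinate $\fv$ consists of all polynomials of degree less than $\dim\fv$, and $\dim\fv\leq3$. The same holds for $\fu$. In the definite case $\fu$ is conjugate to $\fv$, and we keep $w=\bar z$. We rescale the coordinates so that $h(0,0)=1$.

Suppose $\dim\fv=3$. Invariance under $\d_z$ and $z\d_z$ shows that $E$ is spanned by monomials, and $\{z^2,z^k\}=(k-2)z^{k+1}$ shows that $E=\fv$. So (1) holds if both algebras have dimension three. Otherwise we may assume $\dim\fv\leq2$. The functions $h(\cdot,w)$ and the functions $h(z,\cdot)$ span spaces of the same dimension. Thus $(\dim\fv,\dim\fu)$ is $(1,1)$, $(2,2)$ or $(2,3)$, and these are the cases (a), (b) and (c).
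\end{proof}

We enlarge $E$ and $E'$, if necessary, so that they contain all polynomials of degree at most two. They remain invariant. A \emph{solution} in a Lie algebra $\fl$ over $\K$ is a pair $\xi\in E\otimes\fl$, $\eta\in E'\otimes\fl$ that satisfies (\ref{eq:star}) for our fixed $h$. Equivalently, the form (\ref{eq:om}) satisfies (\ref{eq:mc}).

Regard $\xi$ and $\eta$ as linear maps from $E^*$ and $E'^*$ to $\fl$. Solutions are then the same as homomorphisms $\fU\to\fl$, where $\fU$ now denotes the Lie algebra generated by $E^*\oplus E'^*$ with the relations
\begin{equation}\label{eq:U}
[\beta,a]=\rho(\beta)a-\rho'(a)\beta,\qquad a\in E^*,\ \beta\in E'^*.
\end{equation}
Here $\rho(\beta)$ is the transpose of the operator $\{\beta(h),\cdot\}$ on $E$, and $\rho'(a)$ is the transpose of $\{a(h),\cdot\}$ on $E'$. We write $\psi\colon\fU\to\fg_\K$ for the homomorphism defined by $f$. Let $\fa$ and $\fb$ be the subalgebras generated by $E^*$ and $E'^*$, and let $\fa_d\subset\fa$ be the span of the brackets of length at most $d$.

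\begin{lemma}\label{le:U}
The algebras $\fa$ and $\fb$ are free on $E^*$ and $E'^*$, and $\fU=\fa\oplus\fb$ as a vector space. Extend $\rho$ to a representation of $\fb$ on $E^*$, and then on $\fa$ by derivations. Then
\begin{align}
[y,a]&\equiv\rho(y)a \mod \fb &&\text{for } y\in\fb,\ a\in E^*,\label{eq:c1}\\
[\beta,a]&\equiv\rho(\beta)a \mod \fa_{d-1}+E'^* &&\text{for } \beta\in E'^*,\ a\in\fa_d.\label{eq:c2}
\end{align}
The same holds with the roles of $\fa$ and $\fb$ exchanged.
\end{lemma}

\begin{proof}
In the enveloping algebra, the relations (\ref{eq:U}) replace $\beta a$ by $a\beta$ plus linear terms. These rules have no overlaps. By the diamond lemma \cite{be}, multiplication identifies the enveloping algebra with the tensor product of the tensor algebras of $E^*$ and $E'^*$. Hence $\fa$ and $\fb$ are free and $\fa\cap\fb=0$. The two congruences follow from (\ref{eq:U}) and the Jacobi identity, by induction on the length of $y$ and on $d$. By (\ref{eq:c2}) and its counterpart, $\fa+\fb$ is stable under brackets with the generators, so it equals $\fU$.
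\end{proof}

\subsection{Surfaces that come from a pencil}

In contrast with Lemma~\ref{le:high}, the algebra $\fU$ is much larger than $\fL$. We show that in case (1) the difference is not seen by finite dimensional quotients.

\begin{lemma}\label{le:gen}
In case (1) of Lemma~\ref{le:forms}, $f$ is locally modelled on Example~\ref{ex:quad}.
\end{lemma}

\begin{proof}
Let $V$ be the space of real $2\times2$ matrices if $\K=\R$, and of Hermitian ones if $\K=\C$. Give it the quadratic form $b=-2\det$. In $V_\C=\C^2\otimes\C^2$ put $\hat x=(1,z)\otimes(1,w)$. Then $x=\hat x/\sqrt h$ is an isometric immersion into the null cone, and
$$2\,dx\wedge x=\frac2h\big(\hat x_z\wedge\hat x\,dz+\hat x_w\wedge\hat x\,dw\big).$$
Write $\fs=\Lambda^2V_\C=\fs_+\oplus\fs_-$ for the decomposition into simple ideals. These are the eigenspaces of the Hodge operator $*$. The expression $\hat x_w\wedge\hat x$ is a quadratic polynomial in $z$ whose coefficients form a basis of one ideal, say $\fs_+$. Likewise $\hat x_z\wedge\hat x$ is a quadratic polynomial in $w$ whose coefficients form a basis of $\fs_-$. So $\omega=\phi(2\,dx\wedge x)$ for a unique linear map $\phi$, which is real. Lemma~\ref{le:pencil} gives a form $q$ with $h=q(\hat x,\hat x)$.

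In the rest of the proof all Lie algebras are complexified. The form $\omega_0$ is a solution in $\fL$. It defines a surjection $\pi\colon\fU\to\fL$ that identifies $E^*$ with $\fs_+$ and $E'^*$ with $\fs_-$, equivariantly for the two actions of $\slt$. In particular $\rho(\fb)=\ad\fs_+$. By Lemma~\ref{le:pencil}, it suffices to prove that $\ker\pi\subset\ker\psi$.

\emph{Step 1: expansion at $\mu=\infty$.} Put $t=1/\mu$, and let $S=(1+tQ)^{1/2}$ be the binomial series. The map $\kappa(A)=t^{-1}SAS$ is a homomorphism from $\fL$ to the algebra $\fs((t))$ of Laurent series with the usual commutator. If $A$ has leading term $\mu^{d-1}A_0$, then $\kappa(A)=t^{-d}A_0+\cdots$. We claim that both components $\kappa_\pm\colon\fL\to\fs_\pm((t))$ are injective.

Suppose one of them vanishes on some $A\neq0$. Then $*(SAS)=\pm SAS$. The general identity $S\,(*(SAS))\,S=(\det S)\,{*A}$ gives
$$(\det S)\,{*A}=\pm(1+tQ)A(1+tQ).$$
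So $\det S$ is a rational function of $t$, and $\det(1+tQ)$ is a square. Thus every generalized eigenspace of $Q$ has even dimension. These spaces are nondegenerate and mutually orthogonal. Each contains a null eigenvector $v$: if the nilpotent part of $Q$ is nonzero there, take $v$ in both its kernel and its image. Passing to $v^\perp/v$ and repeating, we obtain a $Q$-invariant totally isotropic plane. Both $b$ and $q$ vanish on it, so $h$ vanishes on a line $z=\mathrm{const}$ or $w=\mathrm{const}$ of $\C P^1\times\C P^1$. Then the generators of $\fv$, or those of $\fu$, have a common zero on $\C P^1$. This is impossible, since they generate $\slt$.

\emph{Step 2: the kernel of $\pi$.} The series $\kappa_-\pi(a)$ has no pole for $a\in E^*$, hence for all $a\in\fa$. Similarly $\kappa_+\pi(\fb)\subset\fs_+[[t]]$. So the leading coefficient of a nonzero element of $\pi(\fa)$ lies in $\fs_+$, and that of a nonzero element of $\pi(\fb)$ lies in $\fs_-$. It follows that
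$$\pi(\fa)\cap\pi(\fb)=0,\qquad\dim\pi(\fa_d)=3d,\qquad\ker\pi=(\fa\cap\ker\pi)\oplus(\fb\cap\ker\pi).$$
As $\dim\fa_2=6$ and $\dim\fa_3=14$, the map $\pi$ is injective on $\fa_2+E'^*$, and $\mathcal Z=\fa_3\cap\ker\pi$ has dimension five. Taking cubic parts identifies $\mathcal Z$ with the module of relations in Proposition~\ref{pr:gl}. By that proposition, the image of $\fa_d$ in the quotient of $\fa$ by the ideal generated by $\mathcal Z$ has dimension at most $3d$. Hence this ideal is $\fa\cap\ker\pi$. By symmetry, it remains to prove that $\psi(\mathcal Z)=0$.

\emph{Step 3: finite dimensionality.} Let $\beta\in E'^*$ and $\zeta\in\mathcal Z$. Let $\zeta'\in\mathcal Z$ be the element whose cubic part is $\rho(\beta)$ applied to the cubic part of $\zeta$. By (\ref{eq:c2}),
$$[\beta,\zeta]-\zeta'\in(\fa_2+E'^*)\cap\ker\pi=0 .$$
So $\mathcal Z$ is an irreducible $\fb$-module, on which $\fb$ acts through a faithful representation of $\rho(\fb)\cong\slt$. Thus $\psi|_{\mathcal Z}$ is zero or injective.

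Suppose it is injective, and put $\fj=\fb\cap\ker\psi$. Then $[\fj,\mathcal Z]=0$, so $\rho(\fj)=0$, and (\ref{eq:c1}) gives $[\fj,E^*]\subset\fj$. The codimension of $\fj$ in $\fb$ is finite and $\pi(\fb)$ is infinite dimensional. By Step 1, $\kappa_+\pi(\fj)$ is therefore a nonzero subspace of $\fs_+[[t]]$. It is stable under brackets with the series $\kappa_+\pi(a)=t^{-1}a+\cdots$ for all $a\in E^*=\fs_+$. Take a nonzero element of it with the least order in $t$. Since $\fs_+$ has no center, one of these brackets lowers the order. This is a contradiction.
\end{proof}

\subsection{The exceptional surfaces}

\begin{lemma}\label{le:exc}
In case (2) of Lemma~\ref{le:forms}, $f$ is locally modelled on the corresponding map of Example~\ref{ex:surf}.
\end{lemma}

\begin{proof}
\emph{Step 1: two ideals.} Let $\chi\colon\fU\to\fl$ be a solution with $\dim\fl<\infty$, and suppose that $\rho$ factors through $\chi|_\fb$. By (\ref{eq:c1}), $\fb\cap\ker\chi$ is then an ideal of $\fU$, of finite codimension in $\fb$.

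We apply this to the solution defined by a model $f_0$, with the following data. In (a), $\fl$ has basis $Y$, and $X=0$. In (b), $\fl$ has basis $Y,T$, and $X=0$. In (c), $\fl$ is the semidirect product of $\slt=\operatorname{span}\{X,T,C\}$ with an abelian copy of its adjoint module, of which $Y$ is a highest weight vector. By (\ref{eq:m1}) and (\ref{eq:m4}), $\xi$ and $\eta$ have degree at most two. Moreover $\chi(\fb)$ has basis $\{Y\}$, $\{Y,T\}$ and $\{Y,T,C\}$ in the three cases. Letting $Y$, $T$ and $C$ act by the transposes of $\{1,\cdot\}$, $\{z,\cdot\}$ and $0$ defines a representation of $\chi(\fb)$ through which $\rho$ factors. We obtain an ideal $\fj_+\subset\fb$.

In (a) and (b), exchanging $z$ and $w$ gives an ideal $\fj_-\subset\fa$ of finite codimension in $\fa$. In (c), we use instead the solution defined by $f_0^{-1}$, with $\fl=\slt$ and $Y=0$. By (\ref{eq:m2}) and (\ref{eq:m3}) it has degree at most two, and
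\begin{equation}\label{eq:sig}
\xi(z)=-\sigma(h(z,\cdot)),\qquad\sigma(u_0+u_1w+u_2w^2)=u_0X+u_1T-u_2C .
\end{equation}
The map $\sigma\colon\fu\to\slt$ is an isomorphism of Lie algebras. So $\rho'$ factors through this solution, and we again obtain an ideal $\fj_-\subset\fa$ of finite codimension in $\fa$.

\emph{Step 2: a finite dimensional solution that vanishes on $\fj_+$ is defined by a model.} By construction, its $\eta$ is given by (\ref{eq:m1}), for elements $Y,T,C$ that satisfy those relations of the model in which $X$ does not appear. A solution is determined by $\eta$ and $\xi(0)$, because (\ref{eq:star}) at $w=0$ is a linear differential equation for $\xi$. It therefore suffices to define $X$ by (\ref{eq:m4}) at $z=0$ and to check the remaining relations. In (a) there are none. In the other cases put $s=\{p,r\}$. At $z=0$, equation (\ref{eq:star}) reads
\begin{equation}\label{eq:z0}
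[pY+rT-\tfrac12sC,\ \xi(0)]=p\,\xi'(0)-r\,\xi(0)-sT+\tfrac12\{p,s\}C .
\end{equation}
In (b) we have $C=0$ and $s=r'p-p'r$, with $p',r'$ constant. The coefficient of $r$ in (\ref{eq:z0}) gives $[T,\xi(0)]=-\xi(0)+p'T$. So $X=\xi(0)-p'T$ satisfies $[T,X]=-X$.

In (c) we have $\{p,s\}=cp+\Delta r$, where $c=pr''-p'r'+p''r$ and $\Delta=p'^2-2pp''$ are constants. The coefficients of $r$ and $s$ in (\ref{eq:z0}) give
$$[T,\xi(0)]=-\xi(0)+\tfrac12\Delta C,\qquad[C,\xi(0)]=2T .$$
So $X=\xi(0)-\frac14\Delta C$ satisfies $[T,X]=-X$ and $[C,X]=2T$.

\emph{Step 3: a finite dimensional solution that vanishes on $\fj_-$ is defined by the inverse of a model.} In (a) and (b), Step 2 with $z$ and $w$ exchanged shows that it is defined by a map $e^{wY'}h^{T'}e^{zX'}$. Its inverse is the model with $(Y,T,X)=(-X',-T',-Y')$.

In (c), its $\xi$ has the form (\ref{eq:sig}) for a homomorphism $\sigma\colon\fu\to\fl$, and this defines $X,T,C$. Let $(\xi,\eta^0)$ be the solution defined by the inverse of the model with these elements and $Y=0$. Put $\delta=\eta-\eta^0$. Subtracting the two equations (\ref{eq:star}) gives
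$$[\sigma(u),\delta]=-\{u,\delta\}$$
for $u=p$ and $u=r$. The fields $u$ with this property form a subalgebra, so it holds for all $u\in\fu$. Taking $u=w$ and $u=w^2$ and evaluating at $0$, we see that $Y=-\delta(0)$ satisfies $[T,Y]=Y$ and $[C,Y]=0$. By (\ref{eq:m2}) and (\ref{eq:m3}), the inverse of the model with this $Y$ has the same $\xi$ and the same $\eta(0)$ as our solution. Hence the two solutions coincide.

\emph{Step 4: splitting $\psi$.} Put $\Ke=\ker\psi$ and
$$\Ke_+=\fj_++(\Ke\cap\fj_-),\qquad\Ke_-=\fj_-+(\Ke\cap\fj_+).$$
These are ideals of finite codimension in $\fU$. Since $\fj_+\cap\fj_-\subset\fb\cap\fa=0$, we have $\Ke_+\cap\Ke_-\subset\Ke$. By Steps 2 and 3, the solutions in $\fg_\pm=\fU/\Ke_\pm$ are defined by maps $f_+$ and $f_-^{-1}$, where $f_\pm$ are models in Lie groups $G_\pm$.

Suppose $\K=\R$. Then $\psi$ factors through the image $\fg'$ of $\fU$ in $\fg_+\times\fg_-$. The map $(f_+,f_-^{-1})$ takes values in a right coset of the local subgroup with Lie algebra $\fg'$. Up to right translations, $F$ is its composition with the local homomorphism induced by $\fg'\to\fg$. Inversion of the second factor is a totally geodesic diffeomorphism, and $(f_+,f_-)$ is a model of the same type in $G_+\times G_-$. Lemma~\ref{le:fac} gives the conclusion.

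Suppose $\K=\C$. Then we are in case (a) or (b), and complex conjugation induces a conjugation of $\fU$. It exchanges $\fa$ with $\fb$ and $\fj_+$ with $\fj_-$, and it commutes with $\psi$. So it exchanges $\Ke_+$ with $\Ke_-$, and the real form $\fU_\R$ satisfies $\fU_\R\cap\Ke_+\subset\Ke$. For $w=\bar z$, the form (\ref{eq:om}) of the universal solution takes values in $\fU_\R$. The previous argument now applies to the model $f_+(z,\bar z)$, with $\fg'$ the image of $\fU_\R$ in $\fg_+$.
\end{proof}

\section{The main result}

The lemmas of Section 4 cover all cases, and together they give the classification.

\begin{theorem}\label{thm:main}
Let $f\colon M^n\to N$, $n\geq2$, be an umbilical isometric immersion of a connected pseudo-Riemannian manifold into a pseudo-Riemannian locally symmetric space. If $f$ is not totally geodesic, then every point of $M$ has a neighborhood on which one of the following holds:
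\begin{itemize}
\item[(i)] $M$ is isometric to an open subset of a manifold $M_q$ as in Example~\ref{ex:quad}, and $f$ is the restriction of a totally geodesic map from an open subset of $\Qu_\A$ to $N$;
\item[(ii)] $M$ is a flat surface and $f$ is modelled on $e^{zY}e^{wX}$, as in Example~\ref{ex:surf}(a);
\item[(iii)] $M$ is a surface and $f$ is modelled on $e^{zY}h^Te^{wX}$, as in Example~\ref{ex:surf}(b);
\item[(iv)] $M$ is a Lorentzian surface and $f$ is modelled on $e^{zY-\frac12h_wC}h^Te^{wX}$, as in Example~\ref{ex:surf}(c).
\end{itemize}
In (ii)--(iv) the metric of $M$ is $\pm2\,dz\,dw/h$. Conversely, every isometric immersion of one of these four forms is umbilical.
\end{theorem}

\begin{proof}
For $n\geq3$ apply Lemma~\ref{le:high}. For $n=2$ apply Lemma~\ref{le:forms}, followed by Lemma~\ref{le:gen} or Lemma~\ref{le:exc}. In (i), the map $\Phi$ is defined on an open set, because no open piece of $M_q$ lies in a totally geodesic submanifold of positive codimension. If the sign of the metric was changed in Section 4.3, we replace $(b,\mu)$ by $(-b,-\mu)$ at the end.

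For the converse, $\nabla df_0$ is a multiple of the metric for each model, and $\nabla d(\Phi\circ f_0)=\Phi_*\nabla df_0$.
\end{proof}

\begin{corollary}\label{cor:intr}
A pseudo-Riemannian manifold of dimension at least two admits local umbilical, non totally geodesic isometric immersions into pseudo-Riemannian symmetric spaces if and only if it is locally isometric to manifolds of the form $M_q$.
\end{corollary}

\begin{proof}
In (ii)--(iv), $h$ has degree at most two in each variable. So $h=q(\hat x,\hat x)$ for a real form $q$, with $\hat x$ as in the proof of Lemma~\ref{le:gen}, and $\hat x/\sqrt h$ is a local isometry onto $M_q$ for the appropriate sign of $b$. The converse was shown in Example~\ref{ex:quad}.
\end{proof}

\begin{corollary}\label{cor:lor}
Let $f\colon M^n\to N$, $n\geq3$, be an umbilical, non totally geodesic isometric immersion into a Lorentzian symmetric space. Then $f(M)$ lies locally in a totally geodesic submanifold
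$$L\times\mathbb{Q}^{n_1}_{k_1}\times\cdots\times\mathbb{Q}^{n_m}_{k_m}.$$
Here the $\mathbb{Q}^{n_i}_{k_i}$ are Riemannian space forms, and $L$ is a Lorentzian space form, a conformally flat Cahen--Wallach space, or a flat lightlike hypersurface of a Cahen--Wallach space.
\end{corollary}

\begin{proof}
By \cite{cw}, $N$ is locally a product $L_0\times N_0$. Here $N_0$ is Riemannian, and $L_0$ is a Lorentzian space form, possibly a line, or a Cahen--Wallach space. Let $W=T_x\Qu_\A$, with the Lie triple product (\ref{eq:curv}). The projections $\fm$ and $\fm_0$ of $\Phi_*W$ to the two factors are Lie triple systems and are quotients of $W$. Locally, $f(M)$ lies in the totally geodesic submanifold tangent to $\fm\oplus\fm_0$.

Write $\A$ as a product of local algebras $\A_i$ with maximal ideals $\mathfrak n_i$, and $W=\prod W_i$ accordingly. The set $W_i'$ of those $u\in W_i$ with $q_\mu(u,W_i)\subset\mathfrak n_i$ is an ideal. Since $\mathfrak n_i$ is nilpotent, this ideal is solvable. The quotient $W_i/W_i'$ is the triple system (\ref{eq:curv}) of a nondegenerate form over $\R$ or $\C$, which is simple or abelian. So every simple quotient of $W$ is of this kind. Such a triple system is Riemannian only when the form is real and definite, and it then has constant curvature. Therefore $\fm_0$ is tangent to a product of space forms.

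It remains to treat a Cahen--Wallach factor $L_0$. Let $\nu$ be its parallel null vector. If $\fm\subset\nu^\perp$, take for $L$ the flat totally geodesic hypersurface tangent to $\nu^\perp$. Otherwise the image of some $W_i$ contains a vector $\tau$ with $\<\tau,\nu\>=1$. The operator $J=\tilde R(\cdot,\tau)\tau$ vanishes on $\tau$ and $\nu$, and it is symmetric and invertible on the Euclidean space $\{\tau,\nu\}^\perp$. By (\ref{eq:jac}), a nonzero eigenvalue of $J|_\fm$ equals a fixed element of $\A_i/\mathfrak n_i\subset\C$ or its conjugate. As the eigenvalues are real, there is at most one such eigenvalue $\lambda$. If there is none, $\fm$ is tangent to a flat totally geodesic Lorentzian plane. If there is one, then
$$\fm\subset\R\tau\oplus\R\nu\oplus\ker(J-\lambda).$$
The right-hand side is tangent to a totally geodesic Cahen--Wallach space on whose Euclidean part $J$ is scalar. Such a space is conformally flat.
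\end{proof}

For Riemannian $N$, the second paragraph of this proof recovers Nikolayevsky's reduction to products of space forms.

\end{document}
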